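\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\h}{\mathbf{h}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}(n)}
\newcommand{\Ub}{\bar{\mathrm{U}}(n)}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Diff}{\operatorname{Diff}_{\h}}
\newcommand{\der}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}

\title{Potentials of $\h$-Deformed Differential Operators\\
via the Goursat Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Herlemont and Ogievetsky which
describes all solutions of the finite-difference system for the potential of a
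ring of $\h$-deformed differential operators. A solution is determined by its
restrictions to $n$ lines through a generic point, and these restrictions give
an explicit formula for it. We also reprove the existence of the potential and
the Poincar\'e--Birkhoff--Witt criterion, so that the classification of the
rings is obtained from their defining relations alone.
\end{abstract}

\section{Introduction}

The ring of $\h$-deformed differential operators is a reduction algebra of
$\mathbf{gl}$-type, with relations governed by a dynamical R-matrix
\cite{KO,OH}. Herlemont and Ogievetsky \cite{HO} found that the zero-order
terms of these relations can be varied without losing the
Poincar\'e--Birkhoff--Witt property. The admissible terms are the finite
differences of one rational function, the potential, which is subject to an
over-determined linear system, the $\Delta$-system. The main theorem of their
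paper, \cite[Theorem~3.3]{HO}, gives the general solution of this system; see
also the thesis \cite{H}.

The proof in \cite[Section~4.2]{HO}, the only one known to us, has three
stages. It bounds the poles of a solution, determines the principal parts by an
induction on the number of variables with a growing ring of coefficients, and
classifies the polynomial solutions.

In this article we replace the three stages by one observation. The
$\Delta$-system is a recurrence on a lattice, so a solution which vanishes on
the coordinate axes of the lattice is zero. The expected answer contains one
arbitrary function for each axis, and can be fitted to a given solution axis by
axis. The polynomial solutions need no separate treatment; their description
becomes a consequence of the theorem.

The ingredients have a history. On a lattice, the $\Delta$-system is the
discrete Euler--Poisson--Darboux system of Konopelchenko and Schief \cite{KS},
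with $\gamma=-1$ in the notation of \cite{BSST}. Prescribing data on the axes
is the standard Goursat problem for discrete hyperbolic systems
\cite[Section~3]{BS}. For the continuous Euler--Poisson--Darboux system with an
integer parameter, general solutions in terms of $n$ functions of one variable
are known, see \cite{P}. The statements in Section~\ref{results} are due to
Herlemont and Ogievetsky. Our contribution is in the proofs, which use no
result of the papers cited.

Section~\ref{rings} recalls the rings and states the results.
Section~\ref{proofs} contains the proofs. The main theorem is proved in full in
Section~\ref{pfmain}; the later subsections recover the rest of the
classification and are not needed for it.

\medskip\noindent
{\bf Notation.} Let $\K$ be a field of characteristic zero (other ground rings
are treated in Section~\ref{pfW}). We write $h_i$ for the variable
$\tilde h_i$ of \cite{HO} and put $h_{ij}=h_i-h_j$. Let
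$\U=\K[h_1,\dots,h_n]$. The ring $\Ub$ is obtained from $\U$ by inverting the
linear forms $h_{ij}+c$ with $i\neq j$ and $c\in\ZZ$. Put
\[
\chi_j=\prod_{k\colon k\neq j}h_{jk}.
\]
Let $\eps_1,\dots,\eps_n$ be the standard basis of $\K^n$. For a rational
function $f$, the symbol $f[\pm\eps_j]$ means $f$ with $h_j$ replaced by
$h_j\pm1$, and $\Delta_jf=f-f[-\eps_j]$.

\section{Generalized rings of $\h$-deformed differential operators}
\label{rings}

\subsection{Main question}

Given $\sigma_1,\dots,\sigma_n\in\Ub$, the ring
$\Diff(\sigma_1,\dots,\sigma_n)$ of \cite{HO} is generated by $\Ub$ and
elements $x^i,\der_i$, $i=1,\dots,n$, with the relations
\begin{gather}
x^if=f[-\eps_i]\,x^i,\qquad \der_if=f[\eps_i]\,\der_i,\qquad f\in\Ub,
\label{R0}\\
x^ix^j=\frac{h_{ij}+1}{h_{ij}}\,x^jx^i,\qquad
\der_i\der_j=\frac{h_{ij}-1}{h_{ij}}\,\der_j\der_i,\qquad i<j,\label{R1}\\
x^i\der_j=\der_jx^i,\quad i<j,\qquad\quad
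x^i\der_j=\frac{h_{ij}(h_{ij}-2)}{(h_{ij}-1)^2}\,\der_jx^i,\quad i>j,
\label{R2}\\
x^i\der_i=\sum_k\frac{1}{1-h_{ik}}\,\der_kx^k-\sigma_i.\label{R3}
\end{gather}
These relations turn any word in the generators into a left $\Ub$-linear
combination of the ordered monomials
$\der^\alpha x^\beta=\der_1^{\alpha_1}\cdots\der_n^{\alpha_n}
(x^1)^{\beta_1}\cdots(x^n)^{\beta_n}$.
The ring has the Poincar\'e--Birkhoff--Witt property if these monomials are
linearly independent over $\Ub$. The question is for which
$\sigma_1,\dots,\sigma_n$ this happens.

\subsection{Results}\label{results}

\subsubsection{$\Delta$-system}

The $\Delta$-system for a rational function $\sigma$ is
\begin{equation}\label{Delta}
\Delta_i\Delta_j(h_{ij}\sigma)=0,\qquad i,j=1,\dots,n.
\end{equation}

\begin{Definition}
Let $\W_j=\{\pi(h_j)/\chi_j\colon \pi\in\K[t]\}$ and $\W=\W_1+\dots+\W_n$.
\end{Definition}

\begin{Theorem}[{\cite[Theorem~3.3]{HO}}]\label{main}
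The set of solutions of the system \eqref{Delta} in the ring $\Ub$ is $\W$.
\end{Theorem}

The proof is given in Section~\ref{pfmain}.

Let $H_L$ be the complete symmetric polynomial of degree $L$ in
$h_1,\dots,h_n$, and let $\mathcal H$ be the span of $H_0,H_1,\dots$. Consider
the surjective map
\[
\Phi\colon\ \K[t]^n\to\W,\qquad
\Phi(\pi_1,\dots,\pi_n)=\sum_j\frac{\pi_j(h_j)}{\chi_j}.
\]

\begin{Lemma}[{cf.\ \cite[Lemma~3.5]{HO}}]\label{lemW}
The kernel of $\Phi$ is spanned by $(t^L,\dots,t^L)$, $0\leq L\leq n-2$. The
polynomials in $\W$ form the space $\mathcal H$, and so do the symmetric
functions in $\W$. For each $j$ we have
$\W=\mathcal H\oplus\bigoplus_{k\neq j}\W_k$.
\end{Lemma}

The proof is given in Section~\ref{pfW}.

\subsubsection{Potential}

The zero-order terms in \eqref{R3} are governed by the system
\begin{equation}\label{first}
h_{ij}\Delta_j\sigma_i=\sigma_i-\sigma_j,\qquad i,j=1,\dots,n.
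\end{equation}

\begin{Proposition}[{cf.\ \cite[Proposition~3.6]{HO}}]\label{pot}
Elements $\sigma_1,\dots,\sigma_n\in\Ub$ satisfy \eqref{first} if and only if
there is $\sigma\in\W$ with $\sigma_i=\Delta_i\sigma$ for all $i$. The
potential $\sigma$ is unique up to an additive constant.
\end{Proposition}

The proof is given in Section~\ref{pfpot}.

\subsubsection{Poincar\'e--Birkhoff--Witt property}

\begin{Proposition}[{\cite[Proposition~3.1]{HO}}]\label{pbw}
The system \eqref{first} is necessary and sufficient for the
Poincar\'e--Birkhoff--Witt property of $\Diff(\sigma_1,\dots,\sigma_n)$.
\end{Proposition}

The proof is given in Section~\ref{pfpbw}. Thus the tuples
$(\sigma_1,\dots,\sigma_n)$ with this property are parametrized by $\W/\K$.

\section{Proofs of statements in Section \ref{results}}\label{proofs}

\subsection{General solution of the $\Delta$-system.
Proof of Theorem \ref{main}}\label{pfmain}

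{\bf 1.} \emph{For every rational function $\pi\in\K(t)$ and every $k$, the
function $f=\pi(h_k)/\chi_k$ satisfies \eqref{Delta}.}

Let $i\neq j$. The operator $\Delta_i\Delta_j$ kills any function which is
independent of $h_i$ or independent of $h_j$. If $k\in\{i,j\}$, then $h_{ij}f$
is such a function. Otherwise it is a sum of two such functions, because
\[
\frac{h_{ij}}{h_{ki}h_{kj}}=\frac1{h_{ki}}-\frac1{h_{kj}}.
\]
In particular, all elements of $\W$ are solutions.

\medskip\noindent
{\bf 2.} Let $a=(a_1,\dots,a_n)$ with $a_i=i/n$, and let
$\Lambda=\{a-m\colon m\in\ZZ_{\geq0}^n\}$. Since $a_i-a_j\notin\ZZ$ for
$i\neq j$, no form $h_{ij}+c$, $c\in\ZZ$, vanishes at a point of $\Lambda$. So
all elements of $\Ub$ are regular on $\Lambda$. The $j$-th axis of $\Lambda$ is
the set $\{a,\,a-\eps_j,\,a-2\eps_j,\dots\}$.

\emph{If a rational solution $\tau$ of \eqref{Delta} is regular on $\Lambda$
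and vanishes on the $n$ axes, then $\tau=0$.}

We show that $\tau(p)=0$ for $p=a-m\in\Lambda$ by induction on
$m_1+\dots+m_n$. If $p$ is not on an axis, then $m_i,m_j>0$ for some $i\neq j$.
The equation \eqref{Delta} at the point $p+\eps_i+\eps_j$ says that the
function $g=h_{ij}\tau$ satisfies
\[
g(p)=g(p+\eps_i)+g(p+\eps_j)-g(p+\eps_i+\eps_j).
\]
The right-hand side is zero by the induction hypothesis, and $h_{ij}(p)\neq0$,
so $\tau(p)=0$. The numerator of $\tau$ thus vanishes on a product of $n$
infinite sets, and is zero.

\medskip\noindent
{\bf 3.} Let $\sigma\in\Ub$ be a solution. Subtracting a constant multiple of
$1/\chi_1\in\W$, we may assume that $\sigma(a)=0$. Put
\begin{equation}\label{pi}
\pi_j(t)=(\chi_j\sigma)(a_1,\dots,a_{j-1},t,a_{j+1},\dots,a_n)\in\K(t).
\end{equation}
The function $\pi_j(h_j)/\chi_j$ is regular on $\Lambda$ and agrees with
$\sigma$ on the $j$-th axis. It vanishes on the other axes, since $h_j=a_j$
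there and $\pi_j(a_j)=0$. By paragraph~1, the difference
$\sigma-\sum_j\pi_j(h_j)/\chi_j$ is a solution, so paragraph~2 gives
\begin{equation}\label{formula}
\sigma=\sum_j\frac{\pi_j(h_j)}{\chi_j}.
\end{equation}

\noindent
{\bf 4.} It remains to see that each $\pi_j$ is a polynomial. Let $v_j$ be its
denominator in lowest terms. Solving \eqref{formula} for $\pi_j(h_j)$, we find
that $v_j(h_j)$ divides a product of linear forms $h_{kl}+c$, $k\neq l$, and of
polynomials $v_k(h_k)$, $k\neq j$. None of these has a nonconstant divisor
depending on $h_j$ alone. Hence $v_j$ is constant, and $\sigma\in\W$. \qed

\subsection{The space $\W$. Proof of Lemma \ref{lemW}}\label{pfW}

{\bf 1.} As in \cite{HO}, we expand Lagrange's identity
$\prod_j(t-h_j)^{-1}=\sum_j\chi_j^{-1}(t-h_j)^{-1}$ in powers of $t^{-1}$. This
shows that $\Phi(t^L,\dots,t^L)$ is $0$ for $L\leq n-2$ and $H_{L-n+1}$ for
$L\geq n-1$. So $\Phi$ maps the diagonal of $\K[t]^n$ onto $\mathcal H$.

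Let $\sigma=\Phi(\pi_1,\dots,\pi_n)$ and $i\neq j$. Then
\[
(h_{ij}\sigma)\big|_{h_i=h_j}
=\frac{\pi_i(h_j)-\pi_j(h_j)}{\prod_{k\neq i,j}h_{jk}}.
\]
The left-hand side vanishes if $\sigma$ is a polynomial. It also vanishes if
$\sigma$ is symmetric, since $h_{ij}\sigma$ is then antisymmetric in $h_i,h_j$.
In both cases $\pi_1=\dots=\pi_n$ and $\sigma\in\mathcal H$. Taking $\sigma=0$
and using the linear independence of the $H_L$, we obtain the kernel of $\Phi$.
Finally, $\K[t]^n$ is the direct sum of the diagonal and of the coordinate
copies of $\K[t]$ with $k\neq j$, and the kernel lies in the diagonal. This
gives the decomposition of $\W$. \qed

\medskip\noindent
{\bf 2. Remark on the ground ring.} Theorem~\ref{main} extends to any
commutative ring $\K$ without additive torsion. For a $\mathbb Q$-algebra this
is immediate by extension of scalars. In general $\K$ is flat over $\ZZ$, so it
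is enough to treat $\K=\ZZ$.

Write a solution over $\ZZ$ as $\sigma=\Phi(\pi_1,\dots,\pi_n)$ with
$\pi_j\in\mathbb Q[t]$. By Lemma~\ref{lemW} we may assume that $t^{n-1}$
divides $\pi_1$. Let $V=\prod_{k<l}h_{kl}$, and let $V_j$ be the same product
for the variables other than $h_j$. The polynomial
$V\sigma=\sum_j\pm\pi_j(h_j)V_j$ has integer coefficients by Gauss's lemma.
Each monomial $u$ of $V_j$ has coefficient $\pm1$, and its exponents are
$0,\dots,n-2$ in some order. If $L\geq n-1$, the coefficient of $t^L$ in
$\pi_j$ is therefore, up to sign, that of $h_j^Lu$ in $V\sigma$. The same holds
for $L\leq n-2$ and $j\neq1$ if we choose $u$ of degree $L$ in $h_1$. So
$\pi_j\in\ZZ[t]$ for all $j$.

\subsection{Potential. Proof of Proposition \ref{pot}}\label{pfpot}

In characteristic zero, a rational function killed by $\Delta_j$ is independent
of $h_j$. This gives the uniqueness. For any $\sigma$ and $i\neq j$ we have
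\[
\Delta_i\Delta_j(h_{ij}\sigma)
=h_{ij}\Delta_i\Delta_j\sigma-\Delta_i\sigma+\Delta_j\sigma,
\]
so the elements $\Delta_i\sigma$ satisfy \eqref{first} exactly when $\sigma$
satisfies \eqref{Delta}. In view of Theorem~\ref{main}, it suffices to find,
for a solution of \eqref{first}, some $\sigma\in\Ub$ with
$\Delta_i\sigma=\sigma_i$ for all $i$.

\medskip\noindent
{\bf 1.} We begin with two observations made in \cite[Section~4.4]{HO}. Adding
the equations \eqref{first} for $(i,j)$ and $(j,i)$ gives
$\Delta_j\sigma_i=\Delta_i\sigma_j$. Also, $\sigma_j=\Delta_jf_j$ with
$f_j\in\Ub$: for any $i\neq j$ the element $f_j=(h_{ji}+1)\sigma_i$ satisfies
$\Delta_jf_j=\sigma_i-h_{ij}\Delta_j\sigma_i=\sigma_j$. (For $n=1$ one uses the
surjectivity of $\Delta_1$ on $\K[h_1]$ instead.)

\medskip\noindent
{\bf 2.} We now sum along a staircase path from the point $a$ of
Section~\ref{pfmain}, as in the usual proof of the Poincar\'e lemma. For
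$j=0,\dots,n$, let $\rho_j$ be the substitution $h_k=a_k$ for all $k>j$. It is
defined on $\Ub$ and commutes with $\Delta_i$ for $i\leq j$. Put
\[
\sigma=\sum_{j=1}^n(\rho_j-\rho_{j-1})f_j\in\K(h_1,\dots,h_n)
\]
and apply $\Delta_i$. The terms with $j<i$ give zero, and the term with $j=i$
gives $\rho_i\sigma_i$. For $j>i$, the function $\Delta_if_j-\sigma_i$ is
killed by $\Delta_j$, hence by $\rho_j-\rho_{j-1}$, so the $j$-th term gives
$(\rho_j-\rho_{j-1})\sigma_i$. The sum telescopes to
$\Delta_i\sigma=\rho_n\sigma_i=\sigma_i$.

\medskip\noindent
{\bf 3.} An irreducible factor of the denominator of $\sigma$ involves some
variable $h_j$. Since $\Delta_j(\sigma-f_j)=0$, the difference $\sigma-f_j$ is
independent of $h_j$, so this factor divides the denominator of $f_j$. It is
therefore proportional to one of the forms $h_{kl}+c$, and $\sigma\in\Ub$. \qed

\subsection{Poincar\'e--Birkhoff--Witt property.
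Proof of Proposition \ref{pbw}}\label{pfpbw}

We map the ring to a skew Laurent ring, a standard device for generalized Weyl
algebras \cite{B}; compare \cite{HW} for a symplectic reduction algebra. The
elements $\der_ix^i$ and the rescaling by $\psi_i'$ below are taken from
\cite{OH}.

\medskip\noindent
{\bf 1.} Let $B=\Ub[\Gamma_1,\dots,\Gamma_n]$ be a commutative polynomial ring.
Define endomorphisms $\theta_i$ of $B$ by $\theta_if=f[-\eps_i]$ for $f\in\Ub$
and
\[
\theta_i\Gamma_j=\frac{h_{ij}}{h_{ij}-1}\,\Gamma_j,\quad j\neq i,\qquad\quad
\theta_i\Gamma_i=\sum_k\frac{\Gamma_k}{1-h_{ik}}-\sigma_i.
\]
The substitution is triangular with invertible diagonal entries, so $\theta_i$
is an automorphism. Let $i\neq j$. Clearly $\theta_i\theta_j$ and
$\theta_j\theta_i$ agree on $\Ub$ and on $\Gamma_k$, $k\neq i,j$. Further,
\begin{gather*}
h_{ij}\,\theta_i\theta_j\Gamma_i=(h_{ij}-1)\,\theta_i\Gamma_i,\\
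h_{ij}\,\theta_j\theta_i\Gamma_i=-\theta_j\Gamma_j
-\sum_{k\colon k\neq j}\frac{h_{ij}h_{jk}\,\Gamma_k}{(1-h_{ik})(1-h_{jk})}
-h_{ij}\,\sigma_i[-\eps_j].
\end{gather*}
In the difference of these two expressions, the coefficient of $\Gamma_j$ is
$-1+1=0$. The coefficient of $\Gamma_k$, $k\neq j$, is
\[
\frac{h_{ij}-1}{1-h_{ik}}+\frac1{1-h_{jk}}
+\frac{h_{ij}h_{jk}}{(1-h_{ik})(1-h_{jk})}
=\frac{h_{ij}+h_{jk}-h_{ik}}{(1-h_{ik})(1-h_{jk})}=0.
\]
What is left is
\begin{equation}\label{comm}
h_{ij}(\theta_i\theta_j-\theta_j\theta_i)\Gamma_i
=\sigma_i-\sigma_j-h_{ij}\Delta_j\sigma_i.
\end{equation}
So \eqref{first} holds if and only if the automorphisms $\theta_i$ commute.

\medskip\noindent
{\bf 2. Necessity.} For $i\neq j$, write the first relation in \eqref{R1} as
$x^ix^j=q_{ij}x^jx^i$, with $q_{ji}=q_{ij}^{-1}$, and write \eqref{R2} as
$x^i\der_j=r_{ij}\der_jx^i$. Both for $i<j$ and for $i>j$ we have
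\begin{equation}\label{rq}
r_{ij}\,q_{ij}[\eps_j]=\frac{h_{ij}}{h_{ij}-1}.
\end{equation}
For $b\in B$ of degree at most one in the $\Gamma_k$, let $\hat b$ be the
element of $\Diff(\sigma_1,\dots,\sigma_n)$ obtained by replacing $\Gamma_k$
with $\der_kx^k$. It commutes with $\Ub$, and
$x^i\hat b=\widehat{\theta_ib}\,x^i$ by \eqref{rq} and \eqref{R3}. Multiply
$x^ix^j=q_{ij}x^jx^i$ on the right by $\der_ix^i$ and move this factor to the
left. By \eqref{comm} we get
\[
(\sigma_i-\sigma_j-h_{ij}\Delta_j\sigma_i)\,x^ix^j=0.
\]
Hence the Poincar\'e--Birkhoff--Witt property implies \eqref{first}.

\medskip\noindent
{\bf 3. Sufficiency.} Assume \eqref{first}. We can then form the skew Laurent
ring $S=\bigoplus_{\mu\in\ZZ^n}BT^\mu$, with commuting invertible generators
$T_i$ and $T_ib=\theta_i(b)T_i$ for $b\in B$. It has no zero divisors. Put
\[
X_i=T_i(\psi_i')^{-1},\qquad D_i=\Gamma_iX_i^{-1},\qquad\text{where}\quad
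\psi_i'=\prod_{k\colon k<i}h_{ik}.
\]
We check that $x^i\mapsto X_i$, $\der_i\mapsto D_i$ respects the defining
relations. The identities $X_ib=\theta_i(b)X_i$ and $D_iX_i=\Gamma_i$ give
\eqref{R0} and \eqref{R3}. For $i<j$ we have $\psi_i'[\eps_j]=\psi_i'$ and
$\psi_j'[\eps_i]=q_{ij}\psi_j'$, whence $X_iX_j=q_{ij}X_jX_i$. By \eqref{rq},
\[
X_iD_jX_j=\theta_i(\Gamma_j)X_i=r_{ij}D_jX_iX_j,\qquad i\neq j,
\]
and cancelling $X_j$ gives \eqref{R2}. Finally, for $i\neq j$,
\[
D_iD_jX_jX_i=\theta_i^{-1}(\Gamma_j)\,\Gamma_i
=\frac{h_{ij}}{h_{ij}+1}\,\Gamma_i\Gamma_j.
\]
For $i<j$ this yields
$D_iD_jX_iX_j=\Gamma_i\Gamma_j=\frac{h_{ij}-1}{h_{ij}}D_jD_iX_iX_j$, which is
the second relation in \eqref{R1}.

\medskip\noindent
{\bf 4.} It remains to show that the monomials $D^\alpha X^\beta$ are
independent over $\Ub$. Such a monomial lies in $BT^\mu$, where
$\mu=\beta-\alpha$ is its weight, so we may fix $\mu$. Let $\mu^+$ and $\mu^-$
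be the positive and negative parts of $\mu$. Fix $d\geq0$, and let $M$ be the
left $\Ub$-span of the monomials $D^{\gamma+\mu^-}X^{\gamma+\mu^+}$ with
$\gamma\in\ZZ_{\geq0}^n$ and $\sum_i\gamma_i\leq d$. Denote their number
by~$N$.

Ordering a word preserves its weight and does not increase its length. So $M$
contains the $N$ elements $\Gamma^\gamma D^{\mu^-}X^{\mu^+}$ with
$\sum_i\gamma_i\leq d$. These are independent over $\Ub$, because $S$ has no
zero divisors. Thus $M$ has rank $N$ over the commutative domain $\Ub$, and its
$N$ generators are independent. Since $d$ is arbitrary, the proof is
complete. \qed

\end{document}
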